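\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\LENf}{\mathrm{LEN}_{\mathrm{full}}}
\newcommand{\LENp}{\mathrm{LEN}_{\mathrm{part}}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\str}[1]{\texttt{#1}}

\title{A Short Proof That Pair-Merge Tokenisation\\ Is Hard to Approximate on Binary Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair-merge tokeniser spends $k$ merges on a string of length $n$ and tries to leave few symbols. Baliga, Xie and Byju
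showed that, unless $\mathrm P=\mathrm{NP}$, the optimum cannot be approximated in polynomial time within $c\,n/\log n$
for some $c>0$, even on one binary string, whether or not a merge must replace every occurrence of its pair. We give a
short, direct proof. The hard string lists the two-step walks of a graph, renames its letters greedily and writes each
letter twice in binary. One counting argument bounds the number of merges from below. The proof needs no grammars, no
finite fields and no decoding step. Repeating the string gives hardness for every constant $c$. It also proves the
conjecture of the same authors that $n/\log\log n$ is a lower bound under Gap-ETH, in fact under a much weaker
assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

Byte-Pair Encoding (BPE) \cite{gage,sennrich} builds a vocabulary by \emph{merges}, each of which fuses two neighbouring
symbols into a new one. With $k$ merges to spend on a string of length $n$, one would like to leave as few symbols as
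possible. This number, the \emph{compressed length}, lies between $1$ and $n$, so every algorithm is an
$n$-approximation. A merge is \emph{full} if it must act wherever its pair occurs, and \emph{partial} if it may act at
selected places.

Baliga, Xie and Byju \cite{bxb} proved that, for both kinds of merge and already over two letters, efficient algorithms
can improve on the trivial ratio by at most a logarithmic factor. Kastreva, Whittington, Komm and Pimentel
\cite{kwkp-apx} prove a bound of the same order for full merges. This paper gives a short proof of the theorem of
\cite{bxb}. Its only outside ingredient is the hardness of maximum cut.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Main results.} Both hold for one binary string, and for full as well as partial merges.
\begin{enumerate}
\item \emph{A short proof} (Theorem~\ref{thm:main}). Approximating the compressed length within $c_\star n/\log n$ is
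  NP-hard for a constant $c_\star>0$. As in \cite{bxb}, the factor $n^{1-\varepsilon}$ is obtained without the PCP
  theorem.
\item \emph{Two strengthenings} (Theorem~\ref{thm:repeat}). Any constant can replace $c_\star$, even when
  $k\le n^{\nu}$ for a fixed $\nu>0$. The lower bound rises to order $n/\log\log n$ unless 3-SAT on $v$ variables can
  be solved in time $2^{O(v^\delta)}$ for every $\delta>0$.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Key idea: three letters offer one choice.} To join the word $abc$, one must start with $ab$ or with $bc$.
Suppose that we list every walk $abc$ of a graph once, with unique separators in between. Then only the first merge in a
walk can be shared with other walks. Every other merge does one unit of work, whatever the order. So we want few
distinct pairs to serve as first merges, and the pairs that we can do without are the arcs of a cut. Writing the list in
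binary costs extra merges for each distinct letter. But the argument only needs to tell adjacent \emph{pairs} apart, and
for this a sublinear number of letters is enough. The cost of the code is then smaller than the gap in the cut size.

\paragraph{What is new.} Theorem~\ref{thm:main} is due to \cite{bxb}. Our contribution is the proof, together with
Theorem~\ref{thm:repeat}. Table~\ref{tab:compare} shows what each step replaces. The binary code is a small variant of
Nowicki's \cite{nowicki}, and maximum cut has been used for merge problems before \cite{kv,kwkp-apx}.
Section~\ref{sec:related} gives the credits in full.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{0.17\textwidth}p{0.42\textwidth}p{0.34\textwidth}@{}}
\toprule
task & in \cite{bxb} & here\\
\midrule
encode the graph & three kinds of word; witness case analysis & one kind of word (Lemma~\ref{lem:cut})\\
pay for the code & affine copies over a prime field, with guards & greedy renaming (Lemma~\ref{lem:rename})\\
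lower bound & grammars; separator, direct-sum, synchronisation and decoding lemmas & one shift and one count
  (Section~\ref{sec:lower})\\
upper bound & parity analysis and trie for the code; ordered six-step schedule in each copy & trie, then arcs in any
  order (Section~\ref{sec:upper})\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\end{table}

\paragraph{Roadmap.} Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:binary} is the complete proof of
the main theorem. Section~\ref{sec:repeat}, on which that proof does not depend, derives the two strengthenings.
Sections~\ref{sec:related} and~\ref{sec:limits} discuss earlier work and what remains open.

\section{Definitions and the source problem}\label{sec:prelim}

\subsection{Merges}

A \emph{merge} of $(Y,Z)$ replaces occurrences of the adjacent pair $YZ$ by one fresh symbol. A \emph{full merge} goes
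from left to right and replaces each occurrence that does not overlap the one just replaced. A \emph{partial merge}
replaces an arbitrary set of non-overlapping occurrences. The entries of the current sequence are \emph{tokens}. Each
token covers an interval of the input, and tokens with the same symbol spell the same string.

We write $\LENf(s,k)$ and $\LENp(s,k)$ for the least number of tokens that $k$ full, respectively partial, merges can
leave of $s$. Thus $1\le\LENp\le\LENf$. A merge may act nowhere, so a budget need not be used up. An algorithm has
\emph{ratio} $\rho$ if the $k$ merges it outputs always leave at most $\rho$ times the optimal number of tokens.
Logarithms are to base $2$.

Any $\ell$ consecutive tokens can be joined by $\ell-1$ partial merges. A whole sequence of $\ell$ tokens can also be
reduced to one token by at most $\ell-1$ \emph{full} merges, since merging any pair that is present shortens it.

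\subsection{Maximum cut}

All graphs $H=(V,E)$ are simple and have maximum degree at most $3$, and $m=|E|$. Let $\mc(H)$ be the largest number of
edges between a set $U\subseteq V$ and its complement. Thresholds $\kappa$ are integers with $0\le\kappa\le m$.

\begin{fact}[maximum cut in degree three]\label{fact:cut}\leavevmode
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Deciding whether $\mc(H)\ge\kappa$ is NP-complete \cite{yannakakis}.
\item For some constant $\varepsilon_0>0$, a polynomial-time map sends each 3-SAT formula to a pair $(H,\kappa)$ with
  $\mc(H)\ge\kappa$ if the formula is satisfiable, and $\mc(H)\le\kappa-\varepsilon_0m$ if it is not
  \cite{almss,py,ak,bk}.
\end{enumerate}
\end{fact}

Only part (ii) depends on the PCP theorem. Graphs of bounded size can be handled by brute force, so we always assume
that $m$ is large.

\section{The binary alphabet}\label{sec:binary}

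\begin{theorem}[main theorem of \cite{bxb}]\label{thm:main}
Suppose that $\mathrm P\ne\mathrm{NP}$, and consider either $\LENf$ or $\LENp$ on strings of length $n$ over
$\{\str0,\str1\}$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $\varepsilon>0$, no polynomial-time algorithm has ratio $n^{1-\varepsilon}$.
\item For some constant $c_\star>0$, no polynomial-time algorithm has ratio $c_\star n/\log n$.
\end{enumerate}
The proof of part (i) uses only Fact~\ref{fact:cut}(i).
\end{theorem}

\subsection{The construction}\label{sec:construction}

\paragraph{Walks.} An \emph{arc} of $H$ is an ordered pair $ab$ of adjacent vertices; there are $2m$ arcs. A \emph{walk}
is a word $abc$ such that $ab$ and $bc$ are arcs, where $a=c$ is allowed. The number of walks is $p=\sum_b\deg(b)^2$, so
$2m\le p\le6m$. List the walks as $T_1,\dots,T_p$, take distinct new letters $\$_0,\dots,\$_p$ as separators, and put
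\[
w=\$_0\,T_1\,\$_1\,T_2\,\$_2\cdots T_p\,\$_p .
\]
This word has length $4p+1$, its adjacent letters differ, and no letter occurs in it more than $27$ times. Each walk,
and each adjacent pair containing a separator, occurs exactly once. A set of arcs \emph{hits} the walk $abc$ if it
contains $ab$ or $bc$.

\begin{lemma}[walks and cuts]\label{lem:cut}
A smallest set of arcs that hits every walk has size $2m-\mc(H)$.
\end{lemma}

\begin{proof}
Given $U\subseteq V$, take all arcs except those leading from $U$ to $V\setminus U$. This set hits every walk $abc$: it
contains $ab$ if $b\in U$, and $bc$ otherwise. Conversely, let $S$ hit every walk, and let $U$ be the set of first
vertices of the arcs outside $S$. If $ab\notin S$, then $a\in U$, and every arc $bc$ is in $S$, so $b\notin U$. Hence at
most $\mc(H)$ arcs lie outside $S$.
\end{proof}

Define $R(\kappa)=3p+2m-\kappa$. We will see that $R(\mc(H))$ is, up to the cost of the code, the number of merges
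needed to reach one token.

\begin{example}[one edge]
For a single edge $\{a,b\}$ we have $w=\$_0\,aba\,\$_1\,bab\,\$_2$. The arc $ab$ hits both walks. Merging it into $X$
gives $\$_0\,Xa\,\$_1\,bX\,\$_2$, and six more merges leave one token. The total is $7=R(1)$.
\end{example}

\paragraph{Fewer letters.} Next we let many letters share a name, without confusing any two pairs.

\begin{lemma}[renaming]\label{lem:rename}
In polynomial time one can map the letters of $w$ to $q=O(m^{2/3})$ names so that, in the resulting word $z$, adjacent
letters differ, and $z_iz_{i+1}=z_jz_{j+1}$ only if $w_iw_{i+1}=w_jw_{j+1}$.
\end{lemma}

\begin{proof}
Let $r=27\lceil m^{1/3}\rceil$. In the current word, call a letter \emph{rare} if it occurs at most $r$ times, and call
two letters \emph{neighbours} if they stand next to each other somewhere. While there are rare letters $x\ne x'$ that
are not neighbours and have no common neighbour, replace $x'$ by $x$ everywhere.

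Such a step keeps adjacent letters different. It also keeps different pairs different. Indeed, two pairs that become
equal must be of the form $xa$ and $x'b$, or $ax$ and $bx'$. Neither $a$ nor $b$ lies in $\{x,x'\}$, so $a=b$ would be a
common neighbour.

Initially all letters are rare, and only rare letters are identified. So no letter ever occurs more than $2r$ times or
has more than $4r$ neighbours. When the process stops, any two rare letters are neighbours or share a neighbour, so
there are at most $1+4r+(4r)^2$ of them. At most $|w|/r$ letters are not rare. Both bounds are $O(m^{2/3})$.
\end{proof}

\paragraph{Binary code.} Let $d=\lfloor\log q\rfloor+1$, and give each letter $a$ of $z$ its own $d$-bit string
$a_1\cdots a_d$. The \emph{codeword} of $a$ is
\[
\chi_a=\str{00}\;\str1a_1\;\str1a_2\cdots\str1a_d\;\str1,\qquad\text{of length }L=2d+3 .
\]
In a concatenation of codewords, $\str{00}$ appears only at the start of a codeword. Let $h$ replace each letter $a$ by
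$\chi_a\chi_a$. Our string is $F=h(z)$, and we allow $C=qL$ merges for the code. Note that
\begin{equation}\label{eq:sizes}
m\le|F|=2L(4p+1)=O(m\log m),\qquad C=O(m^{2/3}\log m).
\end{equation}

\subsection{Lower bound: only the first merge in a walk can be shared}\label{sec:lower}

In this subsection $y$ is any word whose letters have distinct codewords of the above form and whose adjacent letters
differ. For Theorem~\ref{thm:main} only $y=z$ is needed.

\paragraph{Intuition.} Each letter is written twice so that it can give one codeword to the pair on its left and one to
the pair on its right:
\[
h(abc)=\chi_a\;\underbrace{\chi_a\,\chi_b}_{ab}\;\underbrace{\chi_b\,\chi_c}_{bc}\;\chi_c .
\]
Merges may cut across codewords in any way they like. We only record when each marked interval first lies inside one
token. We extend the intervals by one bit, so that consecutive ones overlap.

\medskip
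For $1\le i<|y|$, \emph{link $i$} is the interval of $h(y)$ made of the second codeword of $y_i$, the first codeword of
$y_{i+1}$, and the next bit. It spells $\chi_{y_i}\chi_{y_{i+1}}\str0$. Links have two properties.
\begin{itemize}
\item[(L1)] Consecutive links share exactly one bit, and other links are disjoint.
\item[(L2)] An interval that spells the same string as a link is itself a link.
\end{itemize}
For (L2), such an interval starts with $\str{00}$, and hence with two whole codewords. These differ, so they are the
second codeword of one letter and the first codeword of the next.

A merge \emph{closes} a link if the link lies inside one token after the merge but not before it.

\begin{lemma}[shared merges]\label{lem:shift}
Suppose that, in a sequence of partial merges on $h(y)$, one merge closes both link $i$ and link $j$. Then these links
spell the same string. If moreover link $i+e$, where $e\in\{-1,1\}$, is closed no later than link $i$, then link $j+e$
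exists and spells the same string as link $i+e$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the tokens created by this merge that contain links $i$ and $j$. The \emph{seam} of such a token is
the pair of adjacent bits where its two parts meet. The shift that takes $I$ to $J$ preserves all bits and takes seam to
seam. Links $i$ and $j$ contain the respective seams, because they were not closed before. By (L2), the shift takes link
$i$ to a link. That link contains the seam of $J$, so by (L1) it is link $j$.

If link $i+e$ is closed by now, it lies in $I$, because it shares a bit with link $i$. By (L2) the shift takes it to a
link as well, necessarily link $j+e$.
\end{proof}

\begin{proposition}[lower bound]\label{prop:lower}
Let $y$ contain $z$ as a factor. Any sequence of partial merges on $h(y)$ that brings the corresponding copy of $F$
inside one token has at least $R(\mc(H))$ merges.
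\end{proposition}

\begin{proof}
We consider only the $4p$ links of this copy. Each is closed by exactly one merge. \emph{Label} each link with the
corresponding adjacent pair of $w$. By Lemma~\ref{lem:rename}, links that spell the same string have the same label.
Call the $2p$ links whose labels contain a separator \emph{outer}. The others come in pairs, one pair per walk. In each
pair, call the link that is closed first \emph{early} and the other \emph{late}, breaking ties arbitrarily.

Suppose that one merge closes links $i\ne j$. By Lemma~\ref{lem:shift} they have the same label, so neither is outer. If
link $i$ were late, with early partner $i+e$, then links $i+e$ and $j+e$ would also have the same label. The walk of
link $i$ would then occur twice in $w$, which it does not. By symmetry, both links are early.

So the $3p$ outer and late links each have a merge to themselves, and each distinct label of an early link needs one
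more. These labels are arcs that hit every walk. By Lemma~\ref{lem:cut} there are at least $2m-\mc(H)$ of them.
\end{proof}

\subsection{Upper bound: full merges from a cut}\label{sec:upper}

\begin{proposition}[upper bound]\label{prop:upper}
At most $C+R(\mc(H))$ full merges reduce $F$ to one token.
\end{proposition}

\begin{proof}
\emph{Step 1: letters.} Merge $(\str0,\str0)$. Then take the distinct codeword prefixes of lengths $3,\dots,L$, shortest
first. For a prefix $ub$ with last bit $b$, merge the symbol for $u$ with $b$. The symbol for $u$ stands only at the
start of codewords, so this merge acts exactly on the codewords that begin with $ub$. After at most $q(L-1)$ merges,
every codeword is one token. Now merge the symbol for $\chi_a$ with itself, for each letter $a$. Adjacent letters of $z$
differ, so the result is $z$, with one token per letter. We have used at most $C$ merges.

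\emph{Step 2: arcs.} By Lemma~\ref{lem:cut}, some set $S$ of $2m-\mc(H)$ arcs hits every walk. Merge the renamed arcs of
$S$, in any order. By Lemma~\ref{lem:rename}, these merges act only inside walks. Every walk loses a token, at the latest
when one of its arcs in $S$ is merged. So at most $3p+1$ tokens remain.

\emph{Step 3: the rest.} At most $3p$ further full merges leave one token.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:final}

Map $(H,\kappa)$ to the string $F$ and the budget $k=C+R(\kappa)$. This takes polynomial time. Put $n=|F|$ and
$\Delta=\kappa-\mc(H)$.
\begin{itemize}
\item \textbf{Yes} ($\Delta\le0$). Proposition~\ref{prop:upper} gives $\LENf(F,k)=\LENp(F,k)=1$.
\item \textbf{No} ($\Delta>0$). If $k$ partial merges leave $\ell$ tokens, then $k+\ell-1$ partial merges can leave one.
  So $k+\ell-1\ge R(\kappa)+\Delta$ by Proposition~\ref{prop:lower}, and $\LENf(F,k)\ge\LENp(F,k)>\Delta-C$.
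\end{itemize}
An algorithm with ratio $\rho(n)$ leaves at most $\rho(n)$ tokens in the yes case. It therefore tells the two cases
apart, provided that $\rho(n)\le\Delta-C$ in the no case.

\paragraph{Part (ii).} Take $(H,\kappa)$ from Fact~\ref{fact:cut}(ii). In the no case $\Delta\ge\varepsilon_0m$, so
$\Delta-C\ge\varepsilon_0m/2$ by \eqref{eq:sizes}. Also $n\le c_1m\log m\le c_1m\log n$ for an absolute constant $c_1$.
Hence $c_\star=\varepsilon_0/(2c_1)$ works.

\paragraph{Part (i).} We may assume $\varepsilon<1$. Fix an integer $\gamma>\max(3,1/\varepsilon)$. Given an instance
$(H_0,\kappa_0)$ of Fact~\ref{fact:cut}(i) with $m_0$ edges, let $H$ consist of $t=m_0^{\gamma-1}$ disjoint copies of
$H_0$, and let $\kappa=t\kappa_0$. Then $m=m_0^\gamma$ and $\mc(H)=t\cdot\mc(H_0)$. In the no case
$\Delta\ge t=m^{1-1/\gamma}$, and by \eqref{eq:sizes} both $C$ and $n^{1-\varepsilon}$ are $o(t)$. This proves
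Theorem~\ref{thm:main}. \hfill$\square$

\begin{remark}[bottom-up tokenisation]
In the model of Kastreva et al.\ \cite{kwkp-bounded}, tokens that spell the same string count as the same symbol. The
proof applies unchanged. Lemma~\ref{lem:shift} needs only that the tokens made by one merge spell the same string and
have the seam in the same place. The merges of Steps 1 and 2 create pairwise different strings, and Step 3 works in
either model.
\end{remark}

\section{Repeating the string: every constant, and \texorpdfstring{$n/\log\log n$}{n/log log n}}\label{sec:repeat}

\begin{theorem}\label{thm:repeat}
The following hold for $\LENf$ and for $\LENp$ on binary strings.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $A,\nu>0$ be any constants. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has ratio
  $An/\log n$, even on inputs with $k\le n^\nu$.
\item For every $\delta\in(0,1)$ there is $c_\delta>0$ such that a polynomial-time algorithm with ratio
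  $c_\delta n/\log\log n$ would solve 3-SAT on $v$ variables in time $2^{O(v^\delta)}$.
\end{enumerate}
\end{theorem}

\paragraph{Intuition.} Once a string is one token, $2^j$ copies of it cost only $j$ more merges. In the no case,
Proposition~\ref{prop:lower} applies to each copy separately, so every copy stays in many pieces.

\begin{proof}
Take $(H,\kappa)$ from Fact~\ref{fact:cut}(ii), and let $j\le\sqrt m$ be a positive integer. Since $2^d>q$, a codeword is
free for a new letter $\#$. Put
\[
s=h\bigl((z\#)^{2^j}\bigr),\qquad k=C+R(\kappa)+L+1+j .
\]
Then $k=O(m)$, and $n=|s|$ satisfies $2^j\le n=O(2^jm\log m)$.

\emph{Yes case.} Run Steps 1 and 2 of Proposition~\ref{prop:upper}. The new letter costs at most $L$ extra merges. No
pair in Step 2 contains $\#$, so all copies are treated alike, and we obtain $(u\#)^{2^j}$ for a sequence $u$ of at most
$3p+1$ tokens. Now repeatedly merge the last two tokens of a copy. The last symbol of a copy occurs only at the ends of
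copies, so each of these full merges acts once in every copy and nowhere else. After at most $3p+1$ of them we have $2^j$
equal tokens, and $j$ more merges leave one. The total is at most $k$.

\emph{No case.} Apply any $k$ partial merges, and suppose that a given copy of $F$ meets $\ell$ of the final tokens.
Joining these takes $\ell-1$ more merges, so Proposition~\ref{prop:lower} gives
\[
\ell-1\ \ge\ R(\mc(H))-k\ \ge\ \varepsilon_0m-C-L-1-j\ \ge\ \varepsilon_0m/2 .
\]
So each of the $2^j$ disjoint copies has at least $\varepsilon_0m/2$ token boundaries in its interior. More than
$c_2n/\log m$ tokens remain, where $c_2>0$ is a constant independent of $j$.

For (i), take $j=\lceil\gamma\log m\rceil$ with $\gamma=\max(A/c_2,2/\nu)$. Then $n$ is polynomial in $m$ and at least
$m^\gamma$. Hence $An/\log n\le c_2n/\log m$ and $k\le m^2\le n^\nu$.

For (ii), a formula without repeated clauses gives $m\le v^\alpha$ for a constant $\alpha\ge2$. Take
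$j=\lceil m^{\delta/\alpha}\rceil$ and $c_\delta=c_2\delta/\alpha$. Then $\log\log n\ge(\delta/\alpha)\log m$, so
$c_\delta n/\log\log n\le c_2n/\log m$. Building $s$ and running the algorithm takes time polynomial in $v$ and $n$,
which is $2^{O(v^\delta)}$.
\end{proof}

\paragraph{The conjecture.} Baliga et al.\ conjecture a lower bound of order $n/\log\log n$ under Gap-ETH
\cite[Section~6]{bxb}. Gap-ETH implies the exponential-time hypothesis (ETH), which rules out time $2^{o(v)}$ for 3-SAT.
So part (ii) with $\delta=1/2$ proves the conjecture. Chen \cite{chen} reports a claimed refutation of ETH, and we
stress that part (ii) needs much less: it suffices that time $2^{O(v^\delta)}$ is impossible for a single $\delta>0$.
Under that assumption, the $O(n/\log\log n)$-approximation of \cite{bxb} for partial merges is optimal up to a constant
factor.

\section{Related work and connections}\label{sec:related}

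\begin{itemize}
\item \emph{Tokenisation complexity.} Kozma and Voderholzer \cite{kv} proved APX-hardness for full and partial merges
  over unbounded alphabets. They reduce from maximum cut in cubic graphs, with a different gadget. Kastreva et al.\
  proved APX-hardness over two letters \cite{kwkp-bounded}, and later excluded ratio $o(n/\log n)$ for binary bottom-up
  tokenisation \cite[Theorem~3 and Appendix~B]{kwkp-apx}. That proof also starts from cubic maximum cut and also ends
  with one token in the yes case. We know it only from its statement and outline, so Table~\ref{tab:compare} does not
  cover it, and we claim no priority for any further feature that the two reductions share. Ion et al.\ \cite{ion} prove
  near-linear hardness for direct tokenisation, a model without merges.
\item \emph{What we take from Baliga et al.} Besides the theorem, we take from \cite{bxb} the plan of turning an additive
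  gap in the number of merges into ``one token versus many'', and the use of a prefix trie to build codewords by full
  merges. They also proposed repeating a hard string to reach $n/\log\log n$, and named a per-copy lower bound as the
  missing step. Proposition~\ref{prop:lower} is such a bound.
\item \emph{What we take from Nowicki.} The marker $\str{00}$, the padding by $\str1$s and the idea of writing each
  identifier twice come from Nowicki's code \cite{nowicki}, as presented in \cite{bxb}. We repeat the whole codeword
  instead. The endpoints of our links play the part of his anchors, and Lemma~\ref{lem:shift} is a local substitute for
  his synchronisation and decoding lemmas. Chen \cite{chen} also decodes with anchors, and uses disjoint copies of a
  graph to outweigh the cost of a code.
\item \emph{Grammar compression.} Short words between unique separators are a standard device for smallest grammars
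  \cite{charikar}. That building a triple forces a choice of pair already underlies the hardness of ensemble
  computation \cite{gj}. Lemma~\ref{lem:cut} is the folklore description of directed cuts.
\item \emph{Harmonious colouring.} Lemma~\ref{lem:rename} produces a harmonious colouring of the neighbour graph of $w$,
  that is, a proper colouring in which each pair of colours appears on at most one edge. For bounded degree, Lee and
  Mitchem \cite{lm} show that $O(\sqrt m)$ colours suffice. We prove a weaker bound because it takes only a few lines and
  is all that we need.
\end{itemize}
No proof above relies on a result from any of the preprints cited.

\section{Scope, limitations and open problems}\label{sec:limits}

\paragraph{What is not covered.} We do not revisit the unary results, the algorithms or the Karp barrier of \cite{bxb}.
Theorem~\ref{thm:repeat} is consistent with that barrier, which concerns polynomial-time reductions and ratios
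$\omega(n/\log n)$: part (i) stays at order $n/\log n$, and the reduction in part (ii) is not polynomial.

\paragraph{Open problems.} For full merges, a gap remains between our conditional lower bound of order $n/\log\log n$
and the ratio $O(n/(\log\log n)^{\log_32})$ achieved in \cite{bxb}. Also, our yes-instances collapse to one token, which
natural text does not do. It would be useful to know the best ratio as a function of the optimal compression rate.

\end{document}
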